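\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\cinfty}[1]{C^\infty(#1)}
\newcommand{\Sec}{\mathit{Sec}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cycl}}}
\newcommand{\pf}{\noindent{\sc Proof:}\ \ }

\newtheorem{prop}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{dfn}{\bf Definition}

\begin{document}

\title{A short route to the exterior calculus\\ of affine Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Keywords: affine Lie algebroids, coboundary operator, prolongation.

AMS classification: 53D17, 17B66, 58A10

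\begin{quote}
{\bf Abstract.} {\small Sarlet, Mestdag and Mart\'{\i}nez proved that a bracket on the
sections of an affine bundle induces a derivation $d$ on forms, and that $d^2=0$ is
equivalent to the Jacobi identity. We give a short, self-contained proof. The values of
a form on a list of sections are collected into one element of a Grassmann algebra, where
the definition of $d$ visibly obeys the product rule. Only functions and 1-forms then
remain to be examined. The bracket is never extended to the vector hull, and no result
about ordinary Lie algebroids is assumed. The same calculus yields the prolongation of an
affine Lie algebroid from a single formula.}
\end{quote}

\section{Introduction}

Following the work of Weinstein \cite{Wein} and Mart\'{\i}nez \cite{Mart}, Lie algebroids
have become a familiar setting for mechanical systems with symmetry. Such an algebroid is
a vector bundle with a Lie bracket on its sections and an anchor map into the tangent
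bundle of the base, the two being linked by a Leibniz rule. For time-dependent systems,
velocities are related to fibre coordinates by an affine law,
\[
\dot x^i=\rho^i_\alpha(t,x)\,y^\alpha+\lambda^i(t,x),
\]
and this led Sarlet, Mestdag and Mart\'{\i}nez \cite{SMM} to Lie algebroid structures on
an affine bundle $\pi:E\to M$. Their central result concerns the operator
\begin{align}
d\omega(\z_1,\ldots,\z_{k+1})={}&\sum_{i}(-1)^{i-1}\lambda(\z_i)
\big(\omega(\z_1,\ldots,\hat\z_i,\ldots,\z_{k+1})\big)\nonumber\\
&+\sum_{i<j}(-1)^{i+j}\omega([\z_i,\z_j],\z_1,\ldots,\hat\z_i,\ldots,\hat\z_j,
\ldots,\z_{k+1}),\label{d}
\end{align}
where the $\z_i$ are sections of $\pi$ and $\lambda$ is the anchor. It says that $d$ takes
forms to forms, that it is a derivation, and that $d^2=0$ exactly when the bracket
satisfies the Jacobi identity. They also showed that the structure passes to a prolongation
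of $E$.

The proof in \cite{SMM} rests on rearrangements of multiple sums, which fill an appendix.
The simplest alternative known to us is due to the same authors \cite{MMS} and to
Grabowska, Grabowski and Urba\'nski \cite{GGU}. One embeds $E$ in a vector bundle, its
hull, proves that the bracket extends to a Lie algebroid structure there, and invokes the
corresponding theorem for vector bundles. That theorem needs a proof of its own. Marle
\cite{Marle} develops it from Lie derivatives. Kotov and Strobl \cite[Section~2]{KS}, whose
argument is the closest to ours, extend $d$ from functions and 1-forms to a derivation,
recover (\ref{d}) by an induction which again regroups multiple sums, and test $d^2$ on
generators.

We will dispense with the extension of the bracket, the construction of the derivation and
the inductive recovery of (\ref{d}). Their place is taken by one identity,
Lemma~\ref{key}, which is just (\ref{d}) with its signs carried by anticommuting symbols.

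Several ingredients are borrowed. The description of forms by means of the hull is in
\cite{MMS}. The argument for the anchor in Lemma~\ref{jac} and the reduction of $d^2$ to
low degrees are standard, and can be found in \cite{KS}. Auxiliary odd parameters are a
common device of supergeometry \cite{DM}, and Lemma~\ref{key} is modelled on the expression
of $d$ in a basis, familiar from Koszul's work \cite{Kos} and from Vaintrob's homological
vector field \cite{Vai}. What shortens the proof is to use, instead of a basis, the very
sections on which $d\omega$ is to be evaluated. The identity is then available before
$d\omega$ is known to be a form.

Section~2 sets up the brackets. Section~3 contains the main theorem, as
Propositions~\ref{der} and~\ref{cob}. The prolongation is constructed in Section~4, and
Section~5 closes with some comments.

\section{Affine Lie algebroids and their Jacobiator}

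Manifolds are smooth and second countable. Let $\pi:E\to M$ be an affine bundle modelled on
the vector bundle $\bpi:V\to M$. It has global sections, by a partition of unity. We write
$\z,\eta$ for sections of $\pi$ (affine sections), $\bsig,\bxi$ for sections of $\bpi$
(vector sections), and $a,b,c$ for sections of either kind.

\begin{dfn}\label{alg}
A skew structure on $\pi$ consists of an affine bundle map $\lambda:E\to TM$ over the
identity, with linear part $\rho$, a skew-symmetric $\R$-bilinear bracket on $\Sec(\bpi)$,
and a bracket $\Sec(\pi)\times\Sec(\bpi)\to\Sec(\bpi)$, such that for all $f\in\cinfty M$
\begin{gather*}
[\z,\bsig+\bxi]=[\z,\bsig]+[\z,\bxi],\qquad [\z+\bsig,\bxi]=[\z,\bxi]+[\bsig,\bxi],\\
[\z,f\bsig]=f[\z,\bsig]+\lambda(\z)(f)\,\bsig .
\end{gather*}
It is an affine Lie algebroid if in addition
\begin{equation}
[\z,[\bsig,\bxi]]=[[\z,\bsig],\bxi]+[\bsig,[\z,\bxi]].\label{jacobi}
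\end{equation}
\end{dfn}

In \cite{SMM}, $M$ is fibred over $\R$ and $\lambda$ takes values in $J^1M\subset TM$. This
case is included, but the fibration will not be needed.

Put $[\bsig,\z]=-[\z,\bsig]$, $[\z,\eta]=[\z,\eta-\z]$ and $\lambda(\bsig)=\rho(\bsig)$.
Then $[a,b]$ is always a vector section, and
\begin{equation}
\begin{gathered}
{}[a,b]=-[b,a],\qquad [a,b+\bsig]=[a,b]+[a,\bsig],\\
[a,f\bsig]=f[a,\bsig]+\lambda(a)(f)\,\bsig .
\end{gathered}\label{rules}
\end{equation}
Indeed, for $\eta=\z+\bsig$ we have $[\eta,\z]=-[\z+\bsig,\bsig]=-[\z,\eta]$. The second
rule is immediate, and the third for $a=\bxi$ is the difference of the rules for $\z+\bxi$
and $\z$. Conversely, a bracket with values in $\Sec(\bpi)$ which satisfies (\ref{rules})
is a skew structure, extended in this way.

Two quantities will govern $d^2$:
\begin{align*}
R(\z,\eta)&=[\lambda(\z),\lambda(\eta)]-\rho([\z,\eta]),\\
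J(a,b,c)&=[[a,b],c]+[[b,c],a]+[[c,a],b].
\end{align*}

\begin{lemma}\label{jac}
Condition {\rm(\ref{jacobi})} is equivalent to the Jacobi identity $J(\z_1,\z_2,\z_3)=0$
for affine sections, and it implies $R=0$.
\end{lemma}

\pf By (\ref{rules}), $J$ is skew-symmetric and $J(a,b,c+\bsig)=J(a,b,c)+J(a,b,\bsig)$.
Hence $J(\z,\z+\bsig,\z+\bxi)=J(\z,\bsig,\bxi)$, and the vanishing of the right-hand side
is (\ref{jacobi}). If these conditions hold, taking differences gives
\[
0=J(\z,\eta,\bsig)=[[\z,\eta],\bsig]-[\z,[\eta,\bsig]]+[\eta,[\z,\bsig]].
\]
Replace $\bsig$ by $f\bsig$ and use the last rule in (\ref{rules}). What remains is
$R(\z,\eta)(f)\,\bsig=0$, for all $f$ and $\bsig$. So $R=0$ if $V$ has positive rank. If
the rank is zero, then $\z=\eta$ and there is nothing to prove. \qed

\section{Forms and the exterior derivative}

Let $E^\dag$ be the vector bundle of affine functions on the fibres of $E$, with $e^0$ the
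constant function~1. The hull $\tilde E$ is the dual of $E^\dag$. It contains $E$ and $V$
as the level sets $e^0=1$ and $e^0=0$. Thus, for a fixed affine section $\z_0$, every
section of $\tilde E$ can be written uniquely as $f\z_0+\bsig$.

A map $F:\Sec(\pi)\to\cinfty M$ is called affine if $F(\z+\bsig)-F(\z)$ is independent of
$\z$ and $\cinfty M$-linear in $\bsig$. The third condition below is the definition of a
form in \cite{SMM}.

\begin{lemma}\label{forms}
For a map $\omega:\Sec(\pi)^k\to\cinfty M$, $k\geq1$, the following are equivalent.
\begin{enumerate}
\item $\omega$ is skew-symmetric and affine in each argument.
\item $\omega$ is the restriction of a unique section of $\bigwedge^kE^\dag$.
\item There are a $k$-form $\bom$ on $V$ and a map $\omega_0$ of one affine and $k-1$ vector
sections, skew-symmetric and $\cinfty M$-linear in the latter, such that
$\omega_0(\z+\bsig,\ldots)=\omega_0(\z,\ldots)+\bom(\bsig,\ldots)$ and
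\begin{align*}
\omega(\z+\bsig_1,\ldots,\z+\bsig_k)={}&\sum_i(-1)^{i-1}
\omega_0(\z,\bsig_1,\ldots,\hat{\bsig}_i,\ldots,\bsig_k)\\
&+\bom(\bsig_1,\ldots,\bsig_k).
\end{align*}
\end{enumerate}
\end{lemma}

\pf An affine $F$ has exactly one $\cinfty M$-linear extension to the sections of
$\tilde E$, namely $f\z_0+\bsig\mapsto(f-1)F(\z_0)+F(\z_0+\bsig)$. Given 1, apply this to
one argument of $\omega$ after another. The result is the unique multilinear extension of
$\omega$, and it is skew-symmetric by uniqueness. This is 2. Given 2, let $\omega_0$ and
$\bom$ be the restrictions of that section and expand by multilinearity to get 3. Given 3,
fix $\z$. The displayed expression is skew-symmetric in the $\bsig_j$, and each term is
either linear in $\bsig_j$ or independent of it, which gives 1. \qed

\begin{dfn}
A $k$-form on $\pi$ is a map with the properties of Lemma~\ref{forms}, and a 0-form is a
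function on $M$. The exterior derivative of a $k$-form $\omega$ is the map
$d\omega:\Sec(\pi)^{k+1}\to\cinfty M$ given by {\rm(\ref{d})}.
\end{dfn}

Since forms are sections of $\bigwedge E^\dag$, they accept vector sections as arguments,
which gives a meaning to (\ref{d}). They are multiplied by the usual shuffle formula, and
the contraction $\iota_{\bsig}$ in the first argument is a derivation of degree $-1$. Every
form is a finite sum of products of functions and 1-forms, because finitely many sections
suffice to span all fibres of a vector bundle \cite[Chapter~II]{GHV}.

Now choose any list $\z_1,\ldots,\z_N$ of affine sections, and consider the Grassmann
algebra over $\cinfty M$ on anticommuting symbols $\ep_1,\ldots,\ep_N$. Vector fields act
on it through the coefficients. For an \emph{arbitrary} map
$\omega:\Sec(\pi)^k\to\cinfty M$, put
\[
\gen\omega=\sum_{i_1<\cdots<i_k}\omega(\z_{i_1},\ldots,\z_{i_k})\,
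\ep_{i_1}\cdots\ep_{i_k},
\]
with $\gen f=f$ for functions. Two maps for which this agrees on all lists are equal, as
one sees by taking $N=k$. For forms, the shuffle formula says precisely that
$\gen{\omega\wedge\mu}=\gen\omega\gen\mu$.

\begin{lemma}\label{key}
For every form $\omega$,
\begin{equation}
\gen{d\omega}=\sum_i\ep_i\,\lambda(\z_i)\gen\omega
-\sum_{i<j}\ep_i\ep_j\,\gen{\iota_{[\z_i,\z_j]}\omega}.\label{gend}
\end{equation}
\end{lemma}

\pf Compare the coefficients of a monomial of degree $k+1$, which after renumbering is
$\ep_1\cdots\ep_{k+1}$. Bringing $\ep_i$ to the front of it costs the sign $(-1)^{i-1}$,
and bringing $\ep_i\ep_j$ to the front costs $-(-1)^{i+j}$. The comparison therefore
reads~(\ref{d}). \qed

\begin{prop}\label{der}
For any skew structure, $d$ takes $k$-forms to $(k+1)$-forms and is a derivation of
degree~1.
\end{prop}

\pf Each term on the right of (\ref{gend}) is either an odd element times a vector field,
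or an even element times a contraction. Both obey the graded product rule. So for a
$k$-form $\omega$ and any form $\mu$,
\[
\gen{d(\omega\wedge\mu)}=\gen{d\omega}\gen\mu+(-1)^k\gen\omega\gen{d\mu}.
\]
If $d\omega$ and $d\mu$ are forms, it follows that $d(\omega\wedge\mu)$ is the form
$d\omega\wedge\mu+(-1)^k\omega\wedge d\mu$. As $d$ is additive, we need only show that
$df$ and $d\theta$ are forms, for a function $f$ and a 1-form $\theta$. Clearly
$df(\z)=\lambda(\z)(f)$ is affine. The map
\begin{equation}
d\theta(\z,\eta)=\lambda(\z)(\theta(\eta))-\lambda(\eta)(\theta(\z))-\theta([\z,\eta])
\label{dtheta}
\end{equation}
is skew-symmetric, and replacing $\eta$ by $\eta+\bsig$ adds to it
\[
\lambda(\z)(\theta(\bsig))-\rho(\bsig)(\theta(\z))-\theta([\z,\bsig]).
\]
This does not involve $\eta$. It is $\cinfty M$-linear in $\bsig$, since on substituting
$f\bsig$ the two terms containing $\lambda(\z)(f)$ cancel by (\ref{rules}). Hence $d\theta$
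is a form by Lemma~\ref{forms}. \qed

By taking differences, (\ref{d}) now holds for arguments of either kind. With at most one
affine argument, it gives the two components $(d\omega)_0$ and $d\bom$ of $d\omega$ which
are identified in \cite[Proposition~3]{SMM}.

\begin{lemma}\label{low}
For any skew structure, any function $f$ and any 1-form $\theta$,
\begin{align}
d^2f(\z_1,\z_2)&=R(\z_1,\z_2)(f),\label{ddf}\\
d^2\theta(\z_1,\z_2,\z_3)&=\cyc R(\z_1,\z_2)(\theta(\z_3))+\theta(J(\z_1,\z_2,\z_3)).
\label{ddtheta}
\end{align}
\end{lemma}

\pf The first formula is (\ref{dtheta}) for $\theta=df$. For the second, abbreviate
$X_i=\lambda(\z_i)$, $\theta_i=\theta(\z_i)$ and $b_{ij}=[\z_i,\z_j]$. Then
\begin{align*}
d^2\theta(\z_1,\z_2,\z_3)&=\cyc\Big(X_1\,d\theta(\z_2,\z_3)-d\theta(b_{12},\z_3)\Big)\\
&=\cyc\Big(X_1X_2\theta_3-X_1X_3\theta_2-X_1\theta(b_{23})\\
&\hspace{18mm}-\rho(b_{12})\theta_3+X_3\theta(b_{12})+\theta([b_{12},\z_3])\Big).
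\end{align*}
Under the cyclic sum, the third and fifth terms cancel and $X_1X_3\theta_2$ may be replaced
by $X_2X_1\theta_3$. \qed

\begin{prop}\label{cob}
A skew structure satisfies $d^2=0$ if and only if it is an affine Lie algebroid.
\end{prop}

\pf The square of a derivation of degree 1 is a derivation. So $d^2$ vanishes if and only
if it vanishes on functions and 1-forms. By Lemma~\ref{low}, this means that $R$ and $J$
vanish on affine sections, which by Lemma~\ref{jac} is equivalent to (\ref{jacobi}). \qed

Remark: the expression for $d^2$ in all degrees comes at no further cost. It is
\[
\gen{d^2\omega}=\sum_{i<j}\ep_i\ep_j\,R(\z_i,\z_j)\gen\omega
+\sum_{i<j<l}\ep_i\ep_j\ep_l\,\gen{\iota_{J(\z_i,\z_j,\z_l)}\omega}.
\]
Indeed, both sides obey the rule $D(\omega\wedge\mu)=(D\omega)\gen\mu+\gen\omega D\mu$, and
they agree on functions and 1-forms by Lemma~\ref{low}. Reading off coefficients gives
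\cite[Lemma~2]{SMM}. The Jacobiator term has here the sign found in the appendix of that
paper; the statement of the lemma in the arXiv version has the opposite one.

For computations, take a local affine section $e_0$ and a local basis $\be_\alpha$ of $V$,
with dual basis $(e^0,\be^\alpha)$ of $E^\dag$. If
$[e_0,\be_\beta]=C^\alpha_\beta\be_\alpha$ and
$[\be_\beta,\be_\gamma]=C^\alpha_{\beta\gamma}\be_\alpha$, then (\ref{d}) gives
\begin{gather*}
df=\lambda(e_0)(f)\,e^0+\rho(\be_\alpha)(f)\,\be^\alpha,\qquad de^0=0,\\
d\be^\alpha=-C^\alpha_\beta\,e^0\wedge\be^\beta
-\tfrac12C^\alpha_{\beta\gamma}\,\be^\beta\wedge\be^\gamma .
\end{gather*}

\section{Prolongation of the bracket}

Let $\pi$ be an affine Lie algebroid and $\nu:P\to M$ a surjective submersion. Then
\[
E'=\{(e,X)\in E\times TP\mid\lambda(e)=T\nu(X)\}
\]
is an affine bundle over $P$, modelled on the vector bundle $V'$ defined in the same way
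from $V$ and $\rho$. We take $\lambda'(e,X)=X$ as its anchor. In the situation of
\cite{SMM} one has $\nu=\pi$. The condition $T\pi(X)\in J^1M$ then forces $X\in J^1E$, and
$E'$ is the bundle $J^1_\lambda E$ of that paper.

Forms on $\pi$ can be evaluated pointwise on sections along $\nu$, giving functions on $P$.
A section of $E'$ or $V'$ is thus a pair $Z=(z,X)$, where $z$ is a section of $E$ or $V$
along $\nu$ and $X$ is a vector field on $P$, subject to
\begin{equation}
X(f\circ\nu)=df(z)\qquad\mbox{for all }f\in\cinfty M.\label{pair}
\end{equation}
It is called projectable if $z=a\circ\nu$ for a section $a$ over $M$.

The usual construction \cite{HM,Mart,SMM} starts from projectable sections and extends the
bracket by the Leibniz rule, so that the extension has to be shown consistent. We instead
solve (\ref{dtheta}) for the bracket.

\begin{dfn}
For sections $Z_i=(z_i,X_i)$ of either kind, put $[Z_1,Z_2]'=(w,[X_1,X_2])$, where $w$ is
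determined by requiring that, for all 1-forms $\theta$ on $\pi$,
\begin{equation}
\theta(w)=X_1(\theta(z_2))-X_2(\theta(z_1))-d\theta(z_1,z_2).\label{prol}
\end{equation}
\end{dfn}

\begin{prop}\label{prolong}
This bracket is well defined and makes $E'$ an affine Lie algebroid with anchor
$\lambda'$. It is the only such structure for which
\begin{equation}
[(a_1\circ\nu,X_1),(a_2\circ\nu,X_2)]'=([a_1,a_2]\circ\nu,[X_1,X_2])\label{proj}
\end{equation}
on projectable sections.
\end{prop}

\pf The right-hand side of (\ref{prol}) is $\cinfty M$-linear in $\theta$, by (\ref{pair})
and the rule $d(f\theta)=df\wedge\theta+f\,d\theta$. It therefore defines a section $w$ of
$\tilde E$ along $\nu$. Taking $\theta=e^0$ gives $e^0(w)=0$, so $w$ has values in $V$.
Taking $\theta=df$ and using $d^2f=0$ gives $df(w)=[X_1,X_2](f\circ\nu)$, so $[Z_1,Z_2]'$
is a section of $V'$. The rules (\ref{rules}) can be read off from (\ref{prol}) and the
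same rules for vector fields. We thus have a skew structure on $E'$, with its own $d'$,
$R'$ and $J'$, and $R'=0$ by construction.

A form $\omega$ on $\pi$ gives a form $\omega'(Z_1,\ldots,Z_k)=\omega(z_1,\ldots,z_k)$ on
$E'$, with $f'=f\circ\nu$ for functions, and this operation respects products. Equations
(\ref{pair}) and (\ref{prol}) say that $d'\omega'=(d\omega)'$ in degrees 0 and 1. By
Proposition~\ref{der}, the same holds in all degrees. Hence $d'd'\theta'=(d^2\theta)'=0$,
and (\ref{ddtheta}) on $E'$ gives $\theta'(J')=0$ for all $\theta$. So the first component
of $J'$ vanishes on affine sections. The second vanishes by the Jacobi identity for vector
fields, and Lemma~\ref{jac} applies.

Finally, (\ref{proj}) follows by comparing (\ref{prol}) with (\ref{dtheta}). Locally, $E'$
has a projectable section and $V'$ a projectable basis, so that (\ref{proj}) and
(\ref{rules}) determine the bracket. \qed

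Since (\ref{proj}) is how the bracket is specified in \cite{SMM}, the two prolongations
coincide. That the map $\omega\mapsto\omega'$ commutes with the exterior derivatives is a
known property of prolongations (see for example \cite{Mart2}). Here it serves as the
definition.

\section{Discussion}

The only computation in arbitrary degree which the main theorem required was the comparison
of signs in Lemma~\ref{key}. That one step reduces three questions to functions and
1-forms: whether $d\omega$ is a form, whether $d$ is a derivation, and whether $d^2=0$.
Beyond (\ref{rules}), the bracket was then handled on at most three sections at a time.

The hull entered only as a vector bundle, to describe forms. No section of it outside $E$
and $V$ was ever bracketed, which is why the extension theorem of \cite{MMS,GGU} could be
left out. That theorem keeps its interest for other purposes, such as the Poisson structure
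on $E^\dag$, but neither the coboundary operator nor the prolongation depends on it.

\end{document}
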